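\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Regularity and generic vanishing on irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The generic vanishing theorems of Green--Lazarsfeld \cite{GL1,GL2} bound the size of the loci in the Picard variety along which the cohomology of the canonical bundle jumps. Through the work of Hacon \cite{hacon} and Pareschi--Popa \cite{PP1,PP2}, bounds of this kind have become a positivity theory for arbitrary coherent sheaves, with many formal similarities to Castelnuovo--Mumford regularity. Prompted by Beauville's Ulrich bundles on abelian surfaces \cite{be-ulrich}, Mustopa \cite{mustopa} asked in 2016 whether there is also a direct implication: does a bound on the regularity of a sheaf force generic vanishing?

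The results obtained so far have been positive. The case of curves is immediate, and Mustopa treated natural polarizations on many irregular surfaces and on some ruled threefolds. K\"uronya--Mustopa \cite{KM} and Grieve \cite{grieve} studied the relevant notion of regularity for semihomogeneous bundles. Raychaudhury \cite{ray} answered the question affirmatively for a class of polarized varieties which includes all polarized abelian varieties. We show here that the answer is nevertheless negative, and that it is negative in the birational class of every irregular variety of dimension at least two. For surfaces without irrational pencils we determine exactly which polarizations give a positive answer.

To be precise, let $X$ be a smooth complex projective variety. We write the group $\Pic^0(X)$ additively and denote by $P_\alpha$ the line bundle corresponding to a point $\alpha$. A coherent sheaf $F$ has \textit{cohomology support loci}
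\[
V^i(F):=\{\alpha\in\Pic^0(X) : H^i(X,F\otimes P_\alpha)\neq 0\}.
\]
It is a \textbf{GV-sheaf} if $\codim V^i(F)\geq i$ for all $i>0$, and it is \textbf{M-regular} if these inequalities are strict. (The empty set has infinite codimension.) Now let $H$ be an ample and globally generated line bundle and put $F(t):=F\otimes H^t$. The sheaf $F$ is \textbf{$k$-regular} if $H^i(X,F(k-i))=0$ for all $i>0$, and \textbf{continuously $k$-regular} if $F\otimes P_\alpha$ is $k$-regular for general $\alpha$. By semicontinuity the first condition implies the second.

\begin{question}[Mustopa \cite{mustopa}; see also \cite{ray}]
Is every continuously $1$-regular torsion-free sheaf a GV-sheaf? Is every continuously $0$-regular torsion-free sheaf M-regular?
\end{question}

Our first result shows that no birational hypothesis on an irregular variety can guarantee the first implication.

\begin{theorem}\label{birational}
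Let $Y$ be a smooth projective variety with $\dim Y\geq 2$ and $q(Y)>0$. Then there are a birational morphism $X\to Y$ from a smooth projective variety, a very ample line bundle $H$ on $X$, and a vector bundle on $X$ which is $1$-regular with respect to $H$ but is not a GV-sheaf.
\end{theorem}

One might next hope to repair the statement by asking for much lower regularity, or by restricting to line bundles. This fails too, and the reason is that families of divisors can be arbitrarily complicated. For a N\'eron--Severi class $\lambda$, let $\Div^\lambda(X)$ be the scheme of effective divisors of class $\lambda$. If $G$ is a line bundle of this class, then $\Div^\lambda(X)$ maps to $\Pic^0(X)$ by $D\mapsto\cO_X(D)\otimes G^{-1}$, and the image is $V^0(G)$. Throughout, $\PP$ denotes the space of one-dimensional quotients.

\begin{theorem}\label{universal}
Let $A$ be an abelian variety of dimension $g\geq1$ and let $\cF$ be a nonzero coherent sheaf on its dual $\widehat A$. Fix integers $n\geq2$ and $k$. Then there are a smooth projective $n$-fold $X$, a morphism $f:X\to A$ inducing an isomorphism $\widehat A\cong\Pic^0(X)$, a very ample line bundle $H$ and a line bundle $G$ on $X$ such that:
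\begin{enumerate}
\item for $\lambda$ the class of $G$, we have $\Div^\lambda(X)\cong\PP\cF$ as schemes over $\widehat A$;
\item the line bundle $F:=\omega_X\otimes G^{-1}$ has $V^n(F)=-\Supp\cF$, and $F\otimes P_\alpha$ is $k$-regular for every $\alpha\notin V^n(F)$.
\end{enumerate}
If $g\geq 2n+1$, then $f$ can be taken to be a closed embedding.
\end{theorem}

Thus any nonempty proper closed subset of any abelian variety is the top support locus of a continuously $k$-regular line bundle. Taking the subset to be a divisor and $k=0$ gives a negative answer to both parts of the question. Part (1) also shows that Hilbert schemes of curves on smooth surfaces have arbitrary singularities (Example \ref{murphy}).

On a surface, the polarizations for which things go wrong can be recognized from the way their divisors move. Let
\[
B(H)\subseteq\Pic^0(X)
\]
be the abelian subvariety generated by the differences $T-T$, where $T$ runs through the irreducible components of $V^0(H)$.

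\begin{theorem}\label{surfaces}
Let $X$ be a smooth projective surface with $q(X)>0$ and let $H$ be ample and globally generated.
\begin{enumerate}
\item If $B(H)=\Pic^0(X)$, then every continuously $1$-regular coherent sheaf on $X$ is a GV-sheaf.
\item If $B(H)\neq\Pic^0(X)$ and $V^1(\omega_X)$ is finite, then $X$ carries a $1$-regular vector bundle which is not a GV-sheaf.
\end{enumerate}
\end{theorem}

The set $V^1(\omega_X)$ is finite whenever $X$ does not map onto a curve of positive genus \cite{be,GL2}, so for these surfaces the criterion is necessary and sufficient. We do not determine the exact criterion when $V^1(\omega_X)$ is infinite. The idea that curves in such Brill--Noether loci should control the question is Mustopa's, and part (1) is close to his positive results in \cite{mustopa}. The main point of the theorem is the converse (2).

The simplest counterexample requires no general theory, so we give it at once. It concerns the Ulrich bundles which motivated the question.

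\begin{example}[An Ulrich line bundle]\label{ulrich-example}
Fix $n\geq2$ and $t\geq n+1$. Let $E$ be an elliptic curve and $G$ a line bundle on $E$ of degree at least $n+1$. Let
\[
X\subset E\times\PP^n
\]
be a general divisor in $|G\boxtimes\cO(t)|$. It is smooth, and $\Pic^0(X)=\Pic^0(E)$ by the Lefschetz theorem. Containing a given fiber $E\times\{z\}$ imposes $\deg G>n$ conditions, so $X$ contains no such fiber. Hence the pullback $H$ of $\cO_{\PP^n}(1)$ is ample and globally generated.

Choose $\beta\neq0$ in $\Pic^0(E)$ and let $U$ be the pullback to $X$ of $G\otimes P_\beta$. In the exact sequence
\[
0\to P_\beta\boxtimes\cO(-t-j)\to (G\otimes P_\beta)\boxtimes\cO(-j)\to U(-j)\to0
\]
the first two terms have no cohomology for $1\leq j\leq n$. So $U$ is an Ulrich line bundle. In particular $U$ is $0$-regular and $U(-1)$ is $1$-regular. On the other hand $\omega_X$ is the restriction of $G\boxtimes\cO(t-n-1)$, and therefore
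\[
H^n(X,U(j)\otimes P_{-\beta})^\vee\cong H^0(X,H^{t-n-1-j})\neq0
\qquad\text{for } j\leq t-n-1 .
\]
As $\Pic^0(X)$ is a curve and $n\geq2$, none of the bundles $U(-1),U,\ldots,U(t-n-1)$ is a GV-sheaf.
\end{example}

\noindent\textbf{Organization of the paper}: Section \ref{prelims} collects what we need about Picard sheaves, integral transforms, complete intersections and Ulrich bundles. In section \ref{main} we first show that a bundle with no higher cohomology can be made $1$-regular on a birational model without changing its support loci, and then we prove the three theorems. Section \ref{examples} contains further examples.

\section{Preliminaries}\label{prelims}

All varieties are irreducible and defined over $\mathbb{C}$. For $X$ smooth and projective, $\cP$ denotes a Poincar\'e bundle on $X\times\Pic^0(X)$, and $p$ and $\nu$ denote the projections to $X$ and to $\Pic^0(X)$. We suppress $p^*$ from the notation.

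\subsection{Picard sheaves}\label{picard}
Let $G$ be a line bundle of class $\lambda$ on a smooth projective $n$-fold $X$. Its \textit{Picard sheaf} is
\[
\cF_G:=R^n\nu_*(\omega_X\otimes G^{-1}\otimes\cP^{-1}).
\]
Top direct images commute with base change, so the fiber of $\cF_G$ at $\alpha$ is $H^0(X,G\otimes P_\alpha)^\vee$. We will use the two facts
\begin{equation}\label{div}
\Div^\lambda(X)\cong\PP\cF_G
\qquad\text{and}\qquad
V^n(\omega_X\otimes G^{-1})=-\Supp\cF_G .
\end{equation}
The second follows from the description of the fibers. The first is an isomorphism of schemes over $\Pic^0(X)$. It is Grothendieck's description of the divisor scheme \cite[Ex.~9.4.7]{kleiman}, combined with the identification of the sheaf occurring there as a top direct image. This identification follows from relative duality; see \cite[\S3.3]{sheridan}.

\subsection{Transforms of positive sheaves}
The bundles in Theorems \ref{universal} and \ref{surfaces} come from transforming a sufficiently positive sheaf on the Picard variety. For line bundles this device goes back to Hacon \cite{hacon} and Pareschi--Popa \cite{PP2}. We need two forms of it.

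\begin{proposition}[Prescribed transform]\label{mukai}
Let $A$ be an abelian variety of dimension $g$, let $\cF\neq0$ be a coherent sheaf on $\widehat A$, and let $\Lambda$ be an ample line bundle on $\widehat A$. For $m\gg0$ there is a nonzero vector bundle $W$ on $A$ with
\[
R\nu_*(W^\vee\otimes\cP^{-1})\cong(\cF\otimes\Lambda^m)[-g].
\]
In particular $W\otimes P_\alpha$ has no cohomology when $\alpha\notin\Supp\cF$.
\end{proposition}

\begin{proof}
The sheaf $\cP\otimes\nu^*(\cF\otimes\Lambda^m)$ is flat over $A$, and for $m\gg0$ its higher direct images under $p$ vanish. Its direct image is therefore a vector bundle, and we let $W$ be the dual. By Mukai's theorem \cite[Theorem 2.2]{mukai}, the transform with kernel $\cP$ is an equivalence whose inverse has kernel $\cP^{-1}[g]$. This gives the displayed formula and shows that $W\neq0$. By base change, $W^\vee\otimes P_{-\alpha}$ has no cohomology for $\alpha\notin\Supp\cF$. The last assertion follows by Serre duality.
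\end{proof}

\begin{proposition}[Prescribed quotients]\label{quotients}
Let $X$ be smooth and projective, let $Z\subseteq\Pic^0(X)$ be a nonempty closed subscheme, and let $\Lambda$ be an ample line bundle on $Z$. Restrict $\cP$, $p$ and $\nu$ to $X\times Z$ and put
\[
E_m:=p_*(\cP\otimes\nu^*\Lambda^m).
\]
\begin{enumerate}
\item For $m\gg0$ the sheaf $E_m$ is locally free, and it has $P_z$ as a quotient for every $z\in Z$.
\item If $B$ is a line bundle on $X$ with $V^i(B)\cap Z=\varnothing$, then $H^i(X,B\otimes E_m)=0$ for $m\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bundle $\nu^*\Lambda$ is $p$-ample. So for $m\gg0$ the higher direct images of $\cP\otimes\nu^*\Lambda^m$ under $p$ vanish, $E_m$ is locally free, and the evaluation map $p^*E_m\to\cP\otimes\nu^*\Lambda^m$ is surjective. Restricting this map to $X\times\{z\}$ proves (1).

For (2), put $\mathcal{R}^j:=R^j\nu_*(B\otimes\cP)$. For $m\gg0$ none of the sheaves $\mathcal{R}^j\otimes\Lambda^m$ has higher cohomology on $Z$. The Leray spectral sequences of $p$ and $\nu$ then give
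\[
H^i(X,B\otimes E_m)\cong H^i(X\times Z,B\otimes\cP\otimes\nu^*\Lambda^m)
\cong H^0(Z,\mathcal{R}^i\otimes\Lambda^m).
\]
By hypothesis $H^i(X,B\otimes P_z)=0$ for every $z\in Z$, so $\mathcal{R}^i=0$ by cohomology and base change.
\end{proof}

\subsection{General complete intersections}
Our very ample polarizations will be pulled back from a projective space that has nothing to do with the irregularity. The next lemma is what makes them very ample.

\begin{lemma}\label{ci}
Let $\phi:Y\to T$ be a smooth morphism of smooth projective varieties and let $M$ be very ample on $Y$. Let $2\leq n<\dim Y$, and let $X$ be the intersection of $c=\dim Y-n$ general members of $|M|$. Then $X$ is a smooth variety of dimension $n$ and $\Pic^0(Y)\to\Pic^0(X)$ is an isomorphism. If $\dim T\geq2n+1$, then $\phi|_X$ is a closed embedding.
\end{lemma}

\begin{proof}
The first assertions are the theorems of Bertini and Lefschetz. The length two subschemes of $Y$ which lie in a fiber of $\phi$ form a family of dimension at most $2\dim Y-\dim T$. Since $M$ is very ample, each of them imposes $2c$ independent conditions on $H^0(Y,M)^{\oplus c}$. If $\dim T\geq 2n+1$, then
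\[
2\dim Y-\dim T-2c=2n-\dim T<0,
\]
so a general $X$ contains none of these subschemes. Every nonempty fiber of the proper morphism $\phi|_X$ is then a single reduced point, which means that $\phi|_X$ is a closed embedding.
\end{proof}

\subsection{Ulrich bundles on surfaces}\label{ulrich}
Let $Y$ be a smooth projective surface and $M$ a very ample line bundle. A nonzero vector bundle $U$ is \textit{Ulrich} for $M$ if $U\otimes M^{-1}$ and $U\otimes M^{-2}$ have no cohomology. We use the following facts.
\begin{itemize}
\item Ulrich bundles exist for every sufficiently high power of an ample line bundle on $Y$. This is a theorem of Coskun--Huizenga \cite{coskun-huizenga}.
\item An Ulrich bundle is slope semistable with respect to $M$ \cite[Theorem 2.9]{casanellas-hartshorne}. By Riemann--Roch its slope is $\frac12(K_Y+3M)\cdot M$.
\item By Serre duality, if $U$ is Ulrich then so is $U^\vee\otimes\omega_Y\otimes M^3$.
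\end{itemize}
These facts enter only into the two-dimensional case of Theorem \ref{birational}.

\section{Regular Sheaves}\label{main}

\subsection{Regularity on a birational model}
A $1$-regular sheaf has no higher cohomology. We show that, as far as support loci are concerned and up to a birational modification, this is all that $1$-regularity says about a vector bundle.

\begin{theorem}[Birational regularization]\label{regularize}
Let $Y$ be a smooth projective variety of dimension $n\geq2$ and let $F_0$ be a vector bundle on $Y$ with $H^i(Y,F_0)=0$ for all $i>0$. Then there are a birational morphism $\pi:X\to Y$ from a smooth projective variety and a very ample line bundle $H$ on $X$ such that
\[
F:=\pi^*F_0\otimes\omega_{X/Y}
\]
is $1$-regular with respect to $H$. Moreover $V^i(F)=V^i(F_0)$ for all $i$, under the identification $\Pic^0(X)=\Pic^0(Y)$.
\end{theorem}

\begin{proof}
By the hypothesis and Serre vanishing, we can choose a very ample line bundle $L$ on $Y$ such that
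\begin{equation}\label{serre}
H^i(Y,F_0\otimes L^j)=0\qquad\text{for all } i>0,\ j\geq0 .
\end{equation}
Put $N=2n+1$ and let $X\subset Y\times\PP^N$ be the intersection of $N$ general members of $|L\boxtimes\cO(1)|$. By Lemma \ref{ci}, $X$ is a smooth $n$-fold with $\Pic^0(X)=\Pic^0(Y)$, and the pullback $H$ of $\cO_{\PP^N}(1)$ is very ample on $X$. Each fiber of the projection $\pi:X\to Y$ is cut out of $\PP^N$ by $N$ linear equations, so it is a nonempty linear space. Since $\dim X=\dim Y$, the map $\pi$ is birational. By adjunction, $F$ is the restriction to $X$ of $(F_0\otimes L^N)\boxtimes\cO(-1)$.

The $j$-th term of the Koszul resolution of $\cO_X$ is a direct sum of $\binom Nj$ copies of $L^{-j}\boxtimes\cO(-j)$. Fix $i\geq1$. To prove that $H^i(X,F(1-i))=0$ it therefore suffices to show that
\begin{equation}\label{koszul}
H^{i+j}\big(Y\times\PP^N,\,(F_0\otimes L^{N-j})\boxtimes\cO(-i-j)\big)=0
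\qquad\text{for } 0\leq j\leq N .
\end{equation}
If $i+j\leq N$, then $\cO(-i-j)$ has no cohomology at all. If $i+j>N$, then by the K\"unneth formula the group in \eqref{koszul} equals
\[
H^{i+j-N}(Y,F_0\otimes L^{N-j})\otimes H^N(\PP^N,\cO(-i-j)),
\]
which vanishes by \eqref{serre}. Hence $F$ is $1$-regular.

Finally, apply the same resolution to $F\otimes P_\alpha$. Among the bundles $\cO(-1-j)$ with $0\leq j\leq N$, only the last has any cohomology. So for all $i$ and $\alpha$,
\[
H^i(X,F\otimes P_\alpha)\cong
H^{i+N}\big((F_0\otimes P_\alpha)\boxtimes\cO(-N-1)\big)\cong H^i(Y,F_0\otimes P_\alpha).
\qedhere
\]
\end{proof}

\subsection{Cohomology jumping along a divisor}
To deduce Theorem \ref{birational} we need a bundle with no higher cohomology which is not a GV-sheaf. In dimension at least three we obtain one from the theta divisor of a curve.

\begin{proposition}\label{higher}
Let $Y$ be smooth and projective of dimension $n\geq3$, with $q(Y)>0$. There is a vector bundle $F_0$ on the blow-up of $Y$ along a smooth curve such that $F_0$ has no higher cohomology and $V^{n-1}(F_0)$ is a nonempty divisor.
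\end{proposition}

\begin{proof}
Let $C\subset Y$ be a smooth complete intersection curve of very ample divisors. By the Lefschetz theorem the restriction map $\Pic^0(Y)\to\Pic^0(C)$ is finite. Choose a line bundle $\xi$ on $C$ of degree $g(C)-1$ with no cohomology, and put
\[
D:=\{\alpha\in\Pic^0(Y): H^1(C,\xi\otimes P_\alpha)\neq0\}.
\]
This is the preimage of a translate of the theta divisor of $C$. It does not contain the origin, and it is nonempty because the theta divisor is ample and $q(Y)>0$. So $D$ is a nonempty divisor.

Let $Y'$ be the blow-up of $Y$ along $C$, so that $\Pic^0(Y')=\Pic^0(Y)$. The exceptional divisor is a $\PP^{n-2}$-bundle $\rho:E\to C$. For the line bundle $Q:=\rho^*\xi\otimes\omega_{E/C}$ on $E$ we have
\begin{equation}\label{shift}
H^i(E,Q\otimes P_\alpha)\cong H^{i-n+2}(C,\xi\otimes P_\alpha).
\end{equation}
It remains to replace $Q$ by a vector bundle on $Y'$. Put $Q':=Q^{-1}\otimes\cO_E(E)$. Choose a line bundle $M$ on $Y'$ such that $M\otimes\omega_{Y'}^{-1}$ is ample and $Q'\otimes M$ is globally generated. The kernel of a surjection $(M^{-1})^{\oplus r}\to Q'$ is locally free, since $Q'$ is a line bundle on a divisor. Let $F_0$ be the dual of this kernel. As $\mathcal{E}xt^1(Q',\cO_{Y'})\cong Q$, dualizing gives an exact sequence
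\[
0\to M^{\oplus r}\to F_0\to Q\to0 .
\]
By Kodaira vanishing, $M\otimes P_\alpha$ has no higher cohomology for any $\alpha$. So $H^i(F_0\otimes P_\alpha)\cong H^i(Q\otimes P_\alpha)$ for all $i>0$. By \eqref{shift} these groups vanish for $\alpha=0$, and $V^{n-1}(F_0)=D$.
\end{proof}

On a surface the jump must occur in top degree, so it cannot come from a sheaf supported on a divisor. Here we use Ulrich bundles.

\begin{proposition}\label{two}
Let $Y$ be a smooth projective surface with $q(Y)>0$. There is a vector bundle $F_0$ on $Y$ with no cohomology such that $V^2(F_0)$ is a nonempty divisor.
\end{proposition}

\begin{proof}
By section \ref{ulrich} there are a very ample $M$ with $M\cdot M>K_Y\cdot M$ and a bundle $U$ which is Ulrich for $M$. Put
\[
F_1:=U\otimes M^{-2},\qquad F_2:=F_1^\vee\otimes\omega_Y\otimes M^{-1}.
\]
Each $F_s$ is the tensor product of an Ulrich bundle with $M^{-2}$. So it has no cohomology, and it is semistable of slope $\frac12(K_Y-M)\cdot M<0$. It follows that for every $\alpha$
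\[
H^0(F_s\otimes P_\alpha)=0\qquad\text{and}\qquad\chi(F_s\otimes P_\alpha)=0 .
\]
Locally on $\Pic^0(Y)$, the complex $R\nu_*(F_s\otimes\cP)$ is therefore represented by a map between two free modules of the same rank, placed in degrees $1$ and $2$. The set $V^1(F_s)=V^2(F_s)$ is locally the zero locus of the determinant of this map, and it does not contain the origin. So it is either a nonempty divisor or empty.

Suppose that it is empty for both values of $s$. Then $R\nu_*(F_s\otimes\cP)=0$. This complex is the Fourier--Mukai transform of $Ra_*F_s$, where $a$ is the Albanese map, and so $Ra_*F_s=0$ by Mukai's theorem. By generic flatness and base change, $F_s$ has no cohomology on a general fiber $\Phi$ of $Y\to a(Y)$. This is impossible if $\Phi$ is finite. Otherwise $\Phi$ is a smooth curve with $\omega_\Phi\cong\omega_Y|_\Phi$, and Serre duality on $\Phi$ gives
\[
\chi(F_1|_\Phi)+\chi(F_2|_\Phi)
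=\chi(F_1|_\Phi)-\chi\big((F_1\otimes M)|_\Phi\big)=-\rk(U)\,(M\cdot\Phi)\neq0 ,
\]
which is again a contradiction. Hence one of $F_1$, $F_2$ can be taken as $F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birational}]
By Propositions \ref{higher} and \ref{two}, either $Y$ or a blow-up of $Y$ carries a vector bundle $F_0$ with no higher cohomology such that $V^i(F_0)$ has codimension one for some $i\geq2$. Theorem \ref{regularize} produces a $1$-regular bundle with the same support loci on a further birational model with a very ample polarization. This bundle is not a GV-sheaf.
\end{proof}

\subsection{Prescribing the Picard sheaf}
We first realize $\cF$ as a Picard sheaf on a variety of large dimension. We then cut down by sufficiently ample divisors, in the manner of the lemma of Enriques--Severi--Zariski.

\begin{proof}[Proof of Theorem \ref{universal}]
Twisting $\cF$ by a line bundle changes neither $\PP\cF$ nor $\Supp\cF$. By Proposition \ref{mukai} we may therefore assume that there is a nonzero vector bundle $W$ on $A$ with $R\nu_*(W^\vee\otimes\cP^{-1})\cong\cF[-g]$. Put
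\[
Y:=\PP W\times\PP^{2n+1},\qquad c:=\dim Y-n .
\]
Let $h:Y\to A$ be the projection, and let $G$ and $H$ be the pullbacks to $Y$ of $\cO_{\PP W}(1)$ and $\cO_{\PP^{2n+1}}(1)$. Then $h^*$ identifies $\widehat A$ with $\Pic^0(Y)$, and we use the Poincar\'e bundle pulled back from $A\times\widehat A$. We have $Rh_*G=W$. Since $\omega_A$ is trivial, duality for $h$ gives $Rh_*(\omega_Y\otimes G^{-1})\cong W^\vee[g-\dim Y]$, and so
\begin{equation}\label{upstairs}
R\nu_*(\omega_Y\otimes G^{-1}\otimes\cP^{-1})\cong\cF[-n-c].
\end{equation}

Let $I:=\{0\}\cup\{k-n,\ldots,k-1\}$. Choose a very ample line bundle $M$ on $Y$ such that $M\otimes G^{-1}\otimes H^t$ is ample for all $t\in I$. Let $X$ be the intersection of $c$ general members of $|M|$, put $f:=h|_X$, and keep the names $G$ and $H$ for the restrictions to $X$. Apply Lemma \ref{ci} to the two smooth morphisms $Y\to\PP^{2n+1}$ and $Y\to A$. We find that $X$ is a smooth $n$-fold with $\Pic^0(X)=\widehat A$, that $H$ is very ample on $X$, and that $f$ is a closed embedding if $g\geq2n+1$.

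By adjunction, the Koszul complex of $X$ gives an exact sequence
\begin{equation}\label{adjoint}
0\to\omega_Y\to(\omega_Y\otimes M)^{\oplus c}\to\cdots\to\omega_Y\otimes M^c\to\omega_X\to0 .
\end{equation}
For $j\geq1$, $t\in I$ and any $\alpha$, Kodaira vanishing shows that $\omega_Y\otimes M^j\otimes G^{-1}\otimes H^t\otimes P_\alpha$ has no higher cohomology. We draw two consequences.

First pull \eqref{adjoint} back to $Y\times\widehat A$ and tensor with $G^{-1}\otimes\cP^{-1}$. All terms other than the two outer ones have vanishing higher direct images under $\nu$. Together with \eqref{upstairs} this gives
\[
R^n\nu_*(\omega_X\otimes G^{-1}\otimes\cP^{-1})\cong
R^{n+c}\nu_*(\omega_Y\otimes G^{-1}\otimes\cP^{-1})\cong\cF .
\]
So $\cF$ is the Picard sheaf of $G$ on $X$. By \eqref{div} this proves (1), and also the formula $V^n(F)=-\Supp\cF$.

Next let $1\leq i\leq n$ and tensor \eqref{adjoint} with $G^{-1}\otimes H^{k-i}\otimes P_\alpha$. In the same way we obtain
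\begin{align*}
H^i(X,F(k-i)\otimes P_\alpha)
&\cong H^{i+c}(Y,\omega_Y\otimes G^{-1}\otimes H^{k-i}\otimes P_\alpha)\\
&\cong H^{n-i}(Y,G\otimes H^{i-k}\otimes P_{-\alpha})^\vee .
\end{align*}
By the K\"unneth formula, the total cohomology of $G\otimes H^{i-k}\otimes P_{-\alpha}$ on $Y$ is
\[
H^\bullet(A,W\otimes P_{-\alpha})\otimes H^\bullet(\PP^{2n+1},\cO(i-k)).
\]
By Proposition \ref{mukai} this vanishes when $-\alpha\notin\Supp\cF$. So $F\otimes P_\alpha$ is $k$-regular for these $\alpha$, which proves (2).
\end{proof}

\subsection{Polarized surfaces}
On a surface, a sheaf $F$ is continuously $1$-regular exactly when $V^1(F)$ and $V^2(F(-1))$ are proper subsets of $\Pic^0(X)$. Such a sheaf therefore fails to be a GV-sheaf exactly when $V^2(F)$ contains a prime divisor.

\begin{proof}[Proof of Theorem \ref{surfaces}]
For (1), suppose that $F$ is continuously $1$-regular and that $V^2(F)$ contains a prime divisor $D$. Let $\alpha\in D$ and $\beta\in V^0(H)$. By Serre duality there is a nonzero map $F\otimes P_\alpha\to\omega_X$. Compose it with the injection $\omega_X\to\omega_X\otimes H\otimes P_\beta$ given by a nonzero section of $H\otimes P_\beta$. The result is a nonzero element of
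\[
\Hom(F(-1)\otimes P_{\alpha-\beta},\omega_X)\cong H^2(X,F(-1)\otimes P_{\alpha-\beta})^\vee .
\]
Hence
\[
D-V^0(H)\subseteq V^2(F(-1))\neq\Pic^0(X).
\]
Let $T$ be an irreducible component of $V^0(H)$. Then $D-T$ is an irreducible proper closed subset which contains the divisor $D-t$ for each $t\in T$. All these divisors therefore coincide, so $T-T$ lies in the stabilizer of $D$. The stabilizer is a proper closed subgroup of $\Pic^0(X)$, and we have shown that it contains $B(H)$. Thus $B(H)\neq\Pic^0(X)$, which proves (1).

For (2), let $\rho:\Pic^0(X)\to\Pic^0(X)/B(H)$ be the quotient map. Its target has positive dimension, and it contracts every component of $V^0(H)$ to a point. By Serre duality $V^2(\omega_X(-1))=-V^0(H)$, so the set
\[
\Sigma:=\rho\big(V^1(\omega_X)\cup V^2(\omega_X(-1))\big)
\]
is finite. Choose a very ample divisor on the quotient which misses $\Sigma$, and let $Z$ be its preimage under $\rho$. Then $Z$ is a nonempty divisor disjoint from both $V^1(\omega_X)$ and $V^2(\omega_X(-1))$.

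Let $E_m$ be the bundle attached to $Z$ in Proposition \ref{quotients}, with $m\gg0$, and put $F:=\omega_X\otimes E_m$. By part (2) of that proposition
\[
H^1(X,F)=H^2(X,F(-1))=0,
\]
so $F$ is $1$-regular. By part (1) there is a surjection $F\otimes P_{-z}\to\omega_X$ for every $z\in Z$. So $V^2(F)$ contains the divisor $-Z$, and $F$ is not a GV-sheaf.
\end{proof}

\section{Examples}\label{examples}

We close with an example on each side of the criterion in Theorem \ref{surfaces}, and two consequences of Theorem \ref{universal}.

\begin{example}[Blown-up abelian surfaces]
Let $Y$ be an abelian surface and $L$ a very ample line bundle on it. As in the proof of Theorem \ref{regularize}, five general members of $|L\boxtimes\cO(1)|$ cut out a smooth surface $X\subset Y\times\PP^5$ which is birational to $Y$ and is embedded in $\PP^5$ by the second projection. Let $H$ be the hyperplane bundle. The Koszul resolution yields an exact sequence
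\[
H^0(Y,P_\alpha)^{\oplus6}\to H^0(X,H\otimes P_\alpha)\to H^1(Y,L^{-1}\otimes P_\alpha)^{\oplus5}=0 .
\]
So $V^0(H)=\{0\}$: no hyperplane section can be moved out of its linear system. Also $V^1(\omega_X)=\{0\}$. The proof of Theorem \ref{surfaces} now shows that every curve in $\Pic^0(X)$ which misses the origin lies in $V^2(F)$ for some $1$-regular vector bundle $F$. On $Y$ itself, by contrast, the question has a positive answer for every polarization \cite{ray}.
\end{example}

\begin{example}[Symmetric squares]
Let $C$ be a smooth curve of positive genus and $L$ a line bundle on it. Let $N_L$ be the determinant of the associated tautological bundle on the symmetric square $C_2$. Under the natural identification $\Pic^0(C_2)=\Pic^0(C)$ we have
\[
H^0(C_2,N_L\otimes P_\alpha)\cong\wedge^2H^0(C,L\otimes P_\alpha);
\]
see \cite[\S3]{sheridan}. Suppose that $N_L$ is ample and globally generated. Then $h^0(C,L)\geq3$, so $h^0(C,L(y-x))\geq2$ for all $x,y\in C$. Hence $V^0(N_L)$ contains the irreducible set $C-C$, which generates the Jacobian. By Theorem \ref{surfaces}, every sheaf which is continuously $1$-regular with respect to $N_L$ is a GV-sheaf. This holds however special $L$ is, and in particular when the general twist of $N_L$ has no sections.
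\end{example}

\begin{example}[Surfaces in abelian varieties]
Let $A$ be any abelian variety of dimension at least five and let $D\subset\widehat A$ be a prime divisor. Apply Theorem \ref{universal} with $n=2$ and $\cF=\cO_{-D}$. For every $k$ we obtain a smooth surface $X\subset A$, a very ample polarization, and a continuously $k$-regular line bundle $F$ with $V^2(F)=D$. So the answer remains negative for varieties which are embedded by their Albanese map, even when the Albanese variety is simple.
\end{example}

\begin{example}[Singularities of divisor schemes]\label{murphy}
It is classical that the scheme of curves on an irregular surface can be nonreduced; see the example of Severi and Zappa in \cite{mumford}. In fact every singularity occurs, in the spirit of Vakil's theorems \cite{vakil} for other moduli spaces. Let $T\subseteq\mathbb{A}^g$ be a closed subscheme through the origin, and let $A$ be an abelian variety of dimension $g$. Local coordinates at $0\in\widehat A$ define an \'etale map from a neighborhood of $0$ to $\mathbb{A}^g$. Let $Z\subseteq\widehat A$ be the scheme-theoretic closure of the preimage of $T$. Theorem \ref{universal} with $n=2$ and $\cF=\cO_Z$ gives a smooth projective surface $X$ and a class $\lambda$ such that
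\[
\Div^\lambda(X)\cong Z .
\]
Since $\Div^\lambda(X)$ is open in the Hilbert scheme of $X$, the ring $\widehat{\cO}_{T,0}$ is the completed local ring of the Hilbert scheme at a curve on $X$.
\end{example}

\begin{thebibliography}{99}

\bibitem{be} A.~Beauville, \textit{Annulation du $H^1$ pour les fibr\'es en droites plats}, in: Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 1--15.

\bibitem{be-ulrich} A.~Beauville, \textit{Ulrich bundles on abelian surfaces}, Proc. Amer. Math. Soc. 144 (2016), 4609--4611.

\bibitem{casanellas-hartshorne} M.~Casanellas and R.~Hartshorne, \textit{Stable Ulrich bundles}, with an appendix by F.~Geiss and F.-O.~Schreyer, Internat. J. Math. 23 (2012), 1250083.

\bibitem{coskun-huizenga} I.~Coskun and J.~Huizenga, \textit{Brill--Noether problems, Ulrich bundles and the cohomology of moduli spaces of sheaves}, Mat. Contemp. 47 (2020), 21--72.

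\bibitem{GL1} M.~Green and R.~Lazarsfeld, \textit{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987), 389--407.

\bibitem{GL2} M.~Green and R.~Lazarsfeld, \textit{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991), 87--103.

\bibitem{grieve} N.~Grieve, \textit{Wedderburn components, the index theorem and continuous Castelnuovo--Mumford regularity for semihomogeneous vector bundles}, arXiv:2108.11350.

\bibitem{hacon} C.~D.~Hacon, \textit{A derived category approach to generic vanishing}, J. Reine Angew. Math. 575 (2004), 173--187.

\bibitem{kleiman} S.~L.~Kleiman, \textit{The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005, 235--321.

\bibitem{KM} A.~K\"uronya and Y.~Mustopa, \textit{Continuous CM-regularity of semihomogeneous vector bundles}, arXiv:1703.07237.

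\bibitem{mukai} S.~Mukai, \textit{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem{mumford} D.~Mumford, \textit{Lectures on curves on an algebraic surface}, Ann. of Math. Studies 59, Princeton University Press, 1966.

\bibitem{mustopa} Y.~Mustopa, \textit{Castelnuovo--Mumford regularity and GV-sheaves on irregular varieties}, arXiv:1607.06550.

\bibitem{PP1} G.~Pareschi and M.~Popa, \textit{Regularity on abelian varieties I}, J. Amer. Math. Soc. 16 (2003), 285--302.

\bibitem{PP2} G.~Pareschi and M.~Popa, \textit{GV-sheaves, Fourier--Mukai transform, and generic vanishing}, Amer. J. Math. 133 (2011), 235--271.

\bibitem{ray} D.~Raychaudhury, \textit{Continuous CM-regularity and generic vanishing}, with an appendix by A.~Ito, arXiv:2208.13096.

\bibitem{sheridan} J.~Sheridan, \textit{Divisor varieties of symmetric products}, arXiv:1906.05465.

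\bibitem{vakil} R.~Vakil, \textit{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\end{thebibliography}

\end{document}
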